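# A short proof of the Hall–Nguyen theorem on permutation modules for orthogonal groups over $\mathbb F_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Nguyen determined the submodule structure of the cross-characteristic permutation modules of $O_m^\pm(3)$ on nonsingular points. We give an elementary proof that treats all three families of groups together. It rests on one matrix identity and one explicit basis. It also covers $m=5$ and corrects one of the original diagrams.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\ell\ne3$, possibly $\ell=0$. Let $(V,Q)$ be a nondegenerate quadratic space of dimension $m\ge5$ over $\mathbb F_3$. Put $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $G=O(V)$.

For $i\in\mathbb F_3$, let $P_i=P_i(V)$ be the set of points $\langle v\rangle$ with $Q(v)=i$, and let $M_i=M_i(V)=kP_i$. The permutation module on nonsingular points is $M_1\oplus M_{-1}$. The points are an orthonormal basis for an invariant form $x\cdot y$ on $M_i$. We write $\mathbf 1$ for their sum, and $S_i=\mathbf 1^\perp$.

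Throughout, $\kappa=\pm1$. The bracket $[\ldots]$ is $1$ if the enclosed statement holds and $0$ otherwise. The notation $A|B|C$ denotes a uniserial module with the listed factors, socle first.

The space $V$ is the orthogonal sum of $r$ hyperbolic planes and an anisotropic space $V_0$. Put
$$d=|P_\kappa(V_0)|,\qquad \tau(i)=\#\{v\in V:Q(v)=i\}-3^{m-1}.$$
Adding a hyperbolic plane multiplies $\tau$ by $3$, which gives the following table. In odd dimension we scale $Q$ as in [HN].

| $G$ | form on $V_0$ | $r$ | $d$ | $\tau(0)$ | $\tau(\kappa)$ |
|---|---|---|---|---|---|
| $O^+_{2n}(3)$ | $V_0=0$ | $n$ | $0$ | $2\cdot3^{n-1}$ | $-3^{n-1}$ |
| $O^-_{2n}(3)$ | $x^2+y^2$ | $n-1$ | $2$ | $-2\cdot3^{n-1}$ | $3^{n-1}$ |
| $O_{2n+1}(3)$ | $-x^2$ | $n$ | $[\kappa=-1]$ | $0$ | $-\kappa3^n$ |

Thus $|P_\kappa|=3^{n-1}(3^n-\varepsilon)/2$ for $O^\varepsilon_{2n}(3)$, and $|P_\kappa|=3^n(3^n-\kappa)/2$ for $O_{2n+1}(3)$.

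### The results

**Theorem A.** *Let $\ell\neq2,3$. There are pairwise nonisomorphic nontrivial simple modules $X_1,X_{-1},Z$ as follows.*

*(a) For $O^\varepsilon_{2n}(3)$ we have $M_\kappa\cong X_\kappa\oplus A$, with $A$ independent of $\kappa$. Here $A=k|Z|k$ if $\ell\mid 3^n-\varepsilon$, and $A=k\oplus Z$ otherwise. Moreover*
$$\dim X_\kappa=\frac{(3^n-\varepsilon)(3^{n-1}-\varepsilon)}8,\qquad \dim Z=\frac{9^n-9}8-[\ell\mid3^n-\varepsilon].$$

*(b) For $O_{2n+1}(3)$ we have $M_\kappa\cong Z\oplus B_\kappa$. Here $B_\kappa=k|X_\kappa|k$ if $\ell\mid3^n-\kappa$, and $B_\kappa=k\oplus X_\kappa$ otherwise. Moreover*
$$\dim X_\kappa=\frac{(3^n+\kappa)(3^n-3\kappa)}4-[\ell\mid3^n-\kappa],\qquad\dim Z=\frac{9^n-1}4.$$

For characteristic $2$, define integers $\rho_i$ by this table.

| $G$ | $\rho_\kappa$ | $\rho_0$ |
|---|---|---|
| $O^\varepsilon_{2n}(3)$ | $\frac{(3^n-\varepsilon)(3^{n-1}-\varepsilon)}8-[\varepsilon=-1]$ | $\frac{(3^n-\varepsilon)(3^{n-1}+3\varepsilon)}8+[\varepsilon=-1]$ |
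| $O_{2n+1}(3)$ | $\frac{(3^n-\kappa)(3^n-3\kappa)}8-[\kappa=-1]$ | $\frac{9^n-1}8$ |

**Theorem B.** *Let $\ell=2$. There are pairwise nonisomorphic nontrivial simple modules $X_1,X_{-1},W$, with*
$$\dim X_\kappa=\rho_\kappa,\qquad \dim W=\rho_0-1-[r\text{ even}],$$
*such that the following holds for $M=M_\kappa$, $X=X_\kappa$ and $Y=X_{-\kappa}$.*

*(a) The socle of $M$ is $k\mathbf 1\oplus X$. It lies in $X^\perp$, and $M/X^\perp\cong X$. Every submodule other than $0$, $k\mathbf1$, $\mathbf1^\perp$ and $M$ lies between $X$ and $X^\perp$.*

*(b) The module $\mathcal H=X^\perp/X$ is an orthogonal direct sum $D\oplus K$, where*
$$D=\begin{cases}k\oplus W&r\text{ odd},\\ k|W|k&r\text{ even},\end{cases}\qquad K=\begin{cases}Y&d=0,\\ k\oplus Y&d=1,\\ k|Y|k&d=2.\end{cases}$$

*(c) The image of $\mathbf 1$ in $\mathcal H$ is $z+t$, where $z$ spans the $G$-fixed space of $D$ and $t$ spans that of $K$. In particular, $t=0$ if $d=0$.*

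*(d) The submodules of $\mathcal H$ are exactly the subspaces $U$ with $D_1\oplus K_1\subseteq U\subseteq D_2\oplus K_2$ for some choice of*
$$(D_1,D_2)\in\{(0,kz),\,(D\cap z^\perp,D)\},\qquad (K_1,K_2)\in\{(0,kt),\,(K\cap t^\perp,K)\}.$$

### Previous work and what is new

The module $M_0$ on singular points was determined through work of Liebeck [L], Lataille–Sin–Tiep [LST] and Sin–Tiep [ST]. For $m\ge6$, the structure of $M_1\oplus M_{-1}$ is the main theorem of Hall and Nguyen [HN], who state it in three tables of diagrams.

Theirs is the only earlier proof I know. It treats the three families separately. It uses Liebeck's graph submodules, the Sin–Tiep submodule lattices, minimal degrees of Brauer characters, the character tables of $O_6^+(3)$, and Specht modules for $\mathrm{Sym}(6)$.

The proof here needs none of these inputs. Beyond elementary module theory, it uses only Witt's extension theorem and the classification of quadratic forms over $\mathbb F_3$. All the simple modules are constructed, and proved simple, along the way. The characteristic $2$ cases become one statement that lists every submodule of $M_\kappa$.

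Section 6 recovers the tables of [HN]. They hold as printed, except that for $O^-_{2n}(3)$ with $\ell=2$ and $n$ odd, two edges in each summand must be moved. We prove the corrected diagram and show that the change is necessary.

Several ideas come from earlier work. Incidence maps between the $M_i$, and the reduction to $X^\perp/X$, appear in [HN]. Lemma 1 is the Gauss sum calculation behind the Weil representation of $SL_2(3)$ on functions on $V$; see [G], and [K] for its relation to orthogonal groups. Lemma 2 replaces the averaging arguments of [L, HN] by a decomposition into characters of a unipotent subgroup, a technique familiar from [LS].

## 2. A matrix identity

Let $\omega$ be a primitive cube root of unity, taken in $\mathbb C$ in this section and in $k$ afterwards. Let $C_{ij}$ be the $P_i\times P_j$ integer matrix with entries
$$C_{ij}(\langle x\rangle,\langle y\rangle)=\omega^{(x,y)}+\omega^{-(x,y)}=\begin{cases}2&(x,y)=0,\\-1&(x,y)\ne0.\end{cases}$$
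It defines a $G$-map $M_j\to M_i$ with adjoint $C_{ji}$. Let $J$ denote an all-one matrix.

**Lemma 1.** *For $i,j,h\in\mathbb F_3$,*
$$C_{ij}C_{jh}=3^{m-1}[i=h]\,I+\tau(i+j+h)\,C_{ih}-2[j=0]\,J,$$
*and $C_{ij}\mathbf1=(\tau(i+j)-[j=0])\mathbf1$.*

*Proof.* For $s=\pm1$ we have $sQ(v)+(w,v)=sQ(v+sw)-sQ(w)$. Hence
$$F(w):=\sum_{Q(v)=j}\omega^{(w,v)}=\frac13\sum_{s\in\mathbb F_3}\sum_{v\in V}\omega^{s(Q(v)-j)+(w,v)}=3^{m-1}[w=0]+\tau(j+Q(w)).$$
Row $\langle x\rangle$ of $C_{ij}$ has sum $F(x)-[j=0]$, which gives the second formula.

The $(\langle x\rangle,\langle y\rangle)$ entry of $C_{ij}C_{jh}$ is $F(x+y)+F(x-y)-2[j=0]$. With $q=i+j+h$, this is
$$3^{m-1}[\langle x\rangle=\langle y\rangle]+\tau(q+(x,y))+\tau(q-(x,y))-2[j=0].$$
The two middle terms add up to $2\tau(q)$ if $(x,y)=0$. Otherwise they add up to $-\tau(q)$, because the three values of $\tau$ sum to $0$. ∎

In particular $C_{ii}$ preserves $S_i$, since it is symmetric and has $\mathbf 1$ as an eigenvector.

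## 3. A basis

Choose singular vectors $e,f$ with $(e,f)=1$, and put $V'=\langle e,f\rangle^\perp$. The points of $V$ are:

- the point $\langle e\rangle$;
- a triple $\{\langle v+se\rangle:s\in\mathbb F_3\}$ for each point $\langle v\rangle$ of $V'$;
- the points $p_i(a)=\langle f+a+(i-Q(a))e\rangle\in P_i$, for $a\in V'$ and $i\in\mathbb F_3$.

For $u\in V'$ define
$$b_{i,u}=\sum_{a\in V'}\omega^{(a,u)}p_i(a),\qquad c_0=\langle e\rangle,\qquad c_u=\sum_{s\in\mathbb F_3}\omega^{-s}\langle u+se\rangle\quad(u\ne0).$$
Define $\iota:M_i(V')\to M_i$ by $\iota\langle v\rangle=\sum_s\langle v+se\rangle$.

For $u\neq0$ we have $c_{-u}=\sum_s\omega^s\langle u+se\rangle$. So Fourier inversion on $V'$ and on each triple shows that $M_i$ has the basis
$$b_{i,u}\ \ (u\in V'),\qquad c_u\ \ (u\in V',\ Q(u)=i),\qquad\iota p\ \ (p\in P_i(V')).\tag{1}$$

For $u\ne0$ and $j=Q(u)$ we have
$$C_{ij}c_u=3b_{i,u}.\tag{2}$$
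Indeed, the coefficient of $\langle x\rangle$ on the left is
$$\sum_s\omega^{-s}\bigl(\omega^{(x,u)+s(x,e)}+\omega^{-(x,u)-s(x,e)}\bigr).$$
This is $0$ if $(x,e)=0$, and $3\omega^{(x,u)}$ if $(x,e)=1$. Statements (1) and (2) hold in every dimension, provided that $r\ge1$.

For $a\in V'$ define $h_a\in G$ by
$$e\mapsto e,\qquad v\mapsto v-(a,v)e\quad(v\in V'),\qquad f\mapsto f+a-Q(a)e.$$
These elements form a group isomorphic to $(V',+)$, and $h_ap_i(a')=p_i(a+a')$. As $\ell\ne3$, every $kG$-module $N$ is the direct sum of its *weight spaces*
$$N^u=\{x\in N:h_ax=\omega^{-(a,u)}x\text{ for all }a\},\qquad u\in V',$$
and $N\mapsto N^u$ is exact.

The vectors $b_{i,u}$ and $c_u$ have weight $u$, and $\iota p$ has weight $0$. So for $u\ne0$ and $j=Q(u)$, (1) and (2) give:
$$M_j^u\text{ has basis }c_u,\ C_{jj}c_u;\qquad M_i^u\text{ has basis }C_{ij}c_u\ \text{ if }i\ne j.\tag{3}$$
A nondegenerate space of dimension at least $3$ contains a hyperbolic plane, so it has nonzero vectors with each value of $Q$. This applies to $V'$, since $m\ge5$.

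**Lemma 2.** *Let $0\ne u\in V'$ and $i=Q(u)$. Then $c_u$ generates $S_i$. If $U$ is a submodule of $M_i$ with $U\not\subseteq k\mathbf1$, then $U^u\ne0$.*

*Proof.* Clearly $c_u\in S_i$. The isometry that fixes $e,f$ and negates $V'$ sends $c_u$ to $c_{-u}$. So $kGc_u$ contains
$$c_u-c_{-u}=(\omega^{-1}-\omega)(\langle u+e\rangle-\langle u-e\rangle).$$
Call distinct points $\langle x\rangle,\langle y\rangle\in P_i$ *adjacent* if $(x,y)=\pm i$. The two points just displayed are adjacent. By Witt's theorem, $kGc_u$ contains the difference of any two adjacent points.

Distinct nonadjacent points $\langle x\rangle,\langle y\rangle$ span a nondegenerate plane. Choose $0\ne w\in\langle x,y\rangle^\perp$ with $Q(w)=-i$. The two points have the common neighbour $\langle w\rangle$ if $i=0$, and $\langle x+y+w\rangle$ if $i\ne0$. So $kGc_u$ contains all differences of points and equals $S_i$.

Weight spaces are orthogonal unless their weights sum to $0$. If $U^u=0$, then $U^\perp$ therefore contains $c_{-u}$, and hence $S_i$. Thus $U\subseteq k\mathbf1$. ∎

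We will use the following immediate observation twice.

**Observation.** Let $E$ be a module with a nondegenerate invariant symmetric form, a fixed vector $z\ne0$, and a nontrivial composition factor. Suppose that every submodule lies in $kz$ or contains $z^\perp$. Then the submodules are $0,kz,z^\perp,E$. Hence, for a nontrivial simple module $L$, we have $E=k\oplus L$ if $z\cdot z\ne0$, and $E=k|L|k$ if $z\cdot z=0$.

## 4. Proof of Theorem A

Put $\lambda=\tau(\kappa)$ and $\mu=\tau(0)-\lambda$. Then $(\lambda,\mu)$ is $(-\varepsilon3^{n-1},\varepsilon3^n)$ for even $m$, and $(-\kappa3^n,\kappa3^n)$ for odd $m$. In both cases $\lambda\mu=-3^{m-1}$, and $\lambda-\mu$ is a unit of $\mathbb Z[1/6]$. Lemma 1 gives
$$(C_{\kappa\kappa}-\lambda)(C_{\kappa\kappa}-\mu)=0.$$
So $M_\kappa$ is the orthogonal direct sum of the $\lambda$-eigenspace $A_\kappa$ and the $\mu$-eigenspace $B_\kappa$. The vector $\mathbf 1$ has eigenvalue $\tau(-\kappa)$. It lies in $A_\kappa$ for even $m$ and in $B_\kappa$ for odd $m$.

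**Submodules.** Let $E$ be either eigenspace and $\pi$ the projection onto it. Take $u\in V'$ with $Q(u)=\kappa$. By (3), $M_\kappa^u$ has dimension $2$ and $c_u$ is not an eigenvector. So $E^u$ is a line, spanned by $\pi c_u$.

By Lemma 2, a submodule of $E$ that does not lie in $k\mathbf 1$ contains $\pi c_u$. It therefore contains $\pi S_\kappa=E\cap S_\kappa$. If $\mathbf1\notin E$, then $E\subseteq S_\kappa$, so $E$ is simple. If $\mathbf1\in E$, the Observation applies, with $\mathbf1\cdot\mathbf1=|P_\kappa|$.

**Isomorphisms.** Lemma 1 gives
$$C_{\kappa\kappa}C_{\kappa,-\kappa}=\lambda C_{\kappa,-\kappa},\qquad C_{\kappa,-\kappa}C_{-\kappa,\kappa}=3^{m-1}I+\lambda C_{\kappa\kappa}.$$
By the first equation, $C_{\kappa,-\kappa}$ has image in $A_\kappa$. The second operator acts on $A_\kappa$ as $\lambda(\lambda-\mu)\ne0$. These facts hold for both signs, so $A_1\cong A_{-1}$.

Let $Z$ and $X_\kappa$ be the nontrivial factors of $A_\kappa$ and $B_\kappa$. If $Q(u)=-\kappa$, then $M_\kappa^u\subseteq A_\kappa$ by (3). So $X_\kappa$ has the weights with $Q(u)=\kappa$ and none with $Q(u)=-\kappa$, whereas $Z$ has both kinds. The three modules are therefore pairwise nonisomorphic.

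**Dimensions.** The two projections are idempotent matrices over $\mathbb Z[1/6]$, so their ranks can be computed in characteristic $0$. The diagonal entries of $C_{\kappa\kappa}$ are $-1$. Hence
$$\dim A_\kappa+\dim B_\kappa=|P_\kappa|,\qquad\lambda\dim A_\kappa+\mu\dim B_\kappa=-|P_\kappa|.$$
The solution $(\dim A_\kappa,\dim B_\kappa)$, for even and odd $m$ respectively, is
$$\left(\frac{9^n-1}8,\ \frac{(3^n-\varepsilon)(3^{n-1}-\varepsilon)}8\right),\qquad\left(\frac{9^n-1}4,\ \frac{(3^n-\kappa)^2}4\right).$$
Removing the trivial factors gives the stated dimensions. ∎

## 5. Proof of Theorem B

Now $\ell=2$, and $C_{ij}$ is the incidence matrix of nonorthogonality. Put $\sigma_i=I+C_{ii}$. The integer $\tau(i)$ is odd exactly when $i\ne0$. So for distinct $i,j,h$, Lemma 1 becomes
$$C_{ij}C_{ji}=\sigma_i,\qquad C_{ij}C_{jh}=0,\qquad\sigma_iC_{ij}=C_{ij}\sigma_j=0,\qquad\sigma_i^2=0.\tag{4}$$
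Fix $\kappa$ and write
$$M=M_\kappa,\qquad\sigma=\sigma_\kappa,\qquad\alpha=C_{\kappa,-\kappa},\qquad\beta=C_{\kappa0}.$$
A star denotes the adjoint. Since $\beta^*\alpha=0$ and $\beta^*\mathbf1=\mathbf1$, we have
$$\mathbf1\notin\alpha M_{-\kappa}.\tag{5}$$

### Step 1. The socle

**Lemma 3.** *Every submodule $U$ of $M_i$ lies in $k\mathbf1$ or contains $\sigma_iS_i$.*

*Proof.* Suppose $U\not\subseteq k\mathbf1$, and take $u\neq0$ with $Q(u)=i$. By Lemma 2 and (3), $U$ contains $(a+b\sigma_i)c_u$ for some scalars $(a,b)\ne(0,0)$. Hence it contains $(a+b\sigma_i)S_i$. If $a=0$, this is $\sigma_iS_i$. Otherwise $a+b\sigma_i$ is invertible, and this is all of $S_i$. ∎

Define $X=X_\kappa=\sigma M$. It is nonzero by (3). Since $\sigma$ is symmetric, $X^\perp=\ker\sigma$. Thus $X\subseteq X^\perp$ and $M/X^\perp\cong X$.

As $\sigma=\alpha\alpha^*$, (5) gives $\mathbf1\notin X$. Equivalently, $\ker\sigma\not\subseteq S_\kappa$, and so $X=\sigma S_\kappa\subseteq S_\kappa$. By Lemma 3, $X$ is simple and the socle of $M$ is $k\mathbf1\oplus X$. Applying Lemma 3 to both $U$ and $U^\perp$ completes the proof of (a).

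### Step 2. A vector space decomposition

Let $T$ be a maximal totally singular subspace, and identify $V_0$ with $T^\perp/T$. Let $\iota_T:M_i(V_0)\to M_i$ send each point to the sum of the $3^r$ points of $T^\perp$ that map onto it. This map is injective.

**Lemma 4.** *The maps $\iota_T$ commute with the $C_{ij}$. There are subspaces $R_i\subseteq M_i$ of dimension $\rho_i$ such that, for distinct $i,j,h$,*
$$M_i=R_i\oplus\sigma_iR_i\oplus C_{ij}R_j\oplus C_{ih}R_h\oplus\iota_TM_i(V_0).\tag{6}$$
*Each map in (6) is injective on the subspace to which it is applied.*

*Proof.* We construct the $R_i$ by induction on $r$, allowing $V$ to have any dimension. For $r=0$ take $R_i=0$. For $r>0$ choose $e\in T$ in Section 3, and put $T'=T\cap V'$. Then $\iota_T=\iota\,\iota_{T'}$.

Consider a triple $\{\langle v+se\rangle\}$. A point outside $e^\perp$ is nonorthogonal to exactly two of its members. A point $\langle x\rangle$ of $e^\perp$ is nonorthogonal to all three if $(x,v)\ne0$, and to none otherwise. So modulo $2$, the map $\iota$ commutes with the $C_{ij}$.

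Modulo $2$, formula (2) also holds for $u=0$, by the definition of $C_{i0}$. Thus for every $u\in V'$,
$$b_{i,u}=\begin{cases}c_u+\sigma_ic_u&Q(u)=i,\\ C_{ij}c_u&Q(u)=j\ne i.\end{cases}$$
Let $R_i'$ be the subspaces already constructed for $V'$. The basis (1) now gives (6), and the injectivity, with
$$R_i=\operatorname{span}\{c_u:Q(u)=i\}\oplus\iota R_i'.$$

This step increases $\dim R_i$ by $\#\{u\in V':Q(u)=i\}=3^{m-3}+\tau(i)/3$. Therefore
$$\dim R_i=\sum_{s=1}^r\bigl(3^{m-1-2s}+3^{-s}\tau(i)\bigr)=\rho_i.\qquad∎$$

Only the plane $x^2+y^2$ among the spaces $V_0$ has more than one point. Its points are $\langle(1,0)\rangle,\langle(0,1)\rangle$ with $Q=1$, and $\langle(1,\pm1)\rangle$ with $Q=-1$. So on $V_0$ we always have $C_{\kappa\kappa}=I$ and $C_{-\kappa,\kappa}=J$, and there are no singular points.

Together with (4), this shows that $\sigma_i$ kills every summand of (6) except the first. Hence $\sigma_iM_i=\sigma_iR_i$ has dimension $\rho_i$, and
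$$X^\perp=X\oplus\beta R_0\oplus\alpha R_{-\kappa}\oplus\iota_TM_\kappa(V_0).\tag{7}$$

### Step 3. Splitting $\mathcal H$

Both $\alpha^*$ and $\beta^*$ kill $X$, so they are defined on $\mathcal H=X^\perp/X$. Applying $\beta$ to (6) with $i=0$ gives $\beta M_0=X\oplus\beta R_0$. Define the submodules
$$D=\beta M_0/X,\qquad K=\ker(\beta^*|_{\mathcal H}).$$
They are orthogonal, by adjointness.

The map $\beta^*$ sends $\beta R_0$ isomorphically onto $\sigma_0R_0$ and kills the other summands of (7). Consequently
$$\mathcal H=D\oplus K,\qquad\beta^*:D\xrightarrow{\ \sim\ }\sigma_0M_0,$$
and $K$ is the image in $\mathcal H$ of $\alpha R_{-\kappa}\oplus\iota_TM_\kappa(V_0)$. The form on $\mathcal H$ is nondegenerate, so it is nondegenerate on $D$ and on $K$.

Let $\theta\in M_0$ be the sum of the points of $T$. A point outside $T^\perp$ is nonorthogonal to $3^{r-1}$ of them. So $C_{i0}\theta$ is the sum of the points of $P_i$ outside $T^\perp$. The singular points of $T^\perp$ are those of $T$. Hence
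$$\sigma_0\theta=\mathbf1\ \text{ in }M_0,\qquad\mathbf1=\beta\theta+\iota_T\mathbf1\ \text{ in }M.$$
Let $z\in D$ and $t\in K$ be the images of $\beta\theta$ and $\iota_T\mathbf1$. They are the components of a fixed vector, so they are fixed. By (7), $t\ne0$ when $d>0$. We have
$$\beta^*z=\mathbf1,\qquad z\cdot z=\theta\cdot\mathbf1=\frac{3^r-1}2\equiv r,\qquad t\cdot t=3^rd\equiv d\pmod 2.\tag{8}$$

### Step 4. The two summands

**The module $D$.** Since $\beta x\cdot z=x\cdot\mathbf1$, the submodule $D\cap z^\perp$ is the image of $\beta S_0$. So the isomorphism $\beta^*:D\to\sigma_0M_0$ takes $kz$ to $k\mathbf1$ and $D\cap z^\perp$ to $\sigma_0S_0$. By (3), $\sigma_0M_0$ has a nonzero weight, and hence a nontrivial composition factor $W$. Lemma 3, the Observation and (8) now give the stated structure of $D$ and the dimension of $W$.

By (3) and (4), the nonzero weights of $\sigma_iM_i$ are exactly the $u\ne0$ with $Q(u)=i$. Hence $X_1,X_{-1},W$ are nontrivial and pairwise nonisomorphic.

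**The module $K$.** The map $\alpha^*$ sends $\alpha R_{-\kappa}$ isomorphically onto $Y=\sigma_{-\kappa}R_{-\kappa}$. If $d=0$, this says that $K\cong Y$.

If $d=1$, then $P_{-\kappa}(V_0)$ is empty, so $\alpha^*t=0$ and $K/kt\cong Y$. Since $t\cdot t=1$, we get $K\cong k\oplus Y$.

Let $d=2$. Then $\alpha^*$ sends both basis vectors of $\iota_TM_\kappa(V_0)$ to $\iota_T\mathbf1\in M_{-\kappa}$, which lies outside $Y$ by (6). So $K/kt\cong\alpha^*K$, and this module contains $Y$ with codimension $1$. By (5) for $-\kappa$, it does not contain $\mathbf1$. By Lemma 3, its socle is therefore $Y$.

Since $t\cdot t=0$, the fixed functional $x\mapsto x\cdot t$ gives a trivial quotient of $K/kt$. Thus $K/kt=Y|k$, with socle $(K\cap t^\perp)/kt$. Its dual $K\cap t^\perp$ is then uniserial too, with socle $kt$. The first fact puts every simple submodule of $K$ inside $K\cap t^\perp$, and the second forces it to be $kt$. Hence $K=k|Y|k$.

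This proves (b) and (c).

### Step 5. All submodules

Each subspace listed in (d) is a submodule, because $G$ acts trivially on $D_2/D_1\oplus K_2/K_1$.

Conversely, let $U$ be a submodule of $\mathcal H$, with projections $U_D$ and $U_K$. Then
$$U_D/(U\cap D)\cong U_K/(U\cap K).$$
This quotient involves neither $W$ nor $Y$, since the only composition factor that $D$ and $K$ can share is $k$. The submodules of $D$ not involving $W$ are $0$ and $kz$. Those involving $W$ are $D\cap z^\perp$ and $D$. So $U\cap D$ and $U_D$ belong to the same pair $(D_1,D_2)$. The same argument applies to $K$, and (d) follows. ∎

## 6. The tables of Hall and Nguyen

For $\ell\ne2,3$, the entries of Tables 1–3 in [HN] are those of Theorem A. Their $X,Y,Z$ are our $X_1,X_{-1},Z$.

For $\ell=2$, our $X_1,X_{-1},W$ are called $X,Y,W$ in their Tables 1 and 2, and $X_1,Y_1,Z_1$ in their Table 3. The dimensions agree. It remains to translate Theorem B into diagrams. As usual, nodes are composition factors, downward closed sets of nodes represent submodules, and edges represent nonsplit extensions.

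Write $\mathbf1$, $\mathbf1'$, $X$, $X'$ for the nodes $k\mathbf1$, $M/\mathbf1^\perp$, $X$, $M/X^\perp$. By (a), $X$ lies below all other nodes except $\mathbf1$, and $X'$ lies above all other nodes except $\mathbf1'$. Parts (b) and (c) supply the rest, as follows.

- If $r+d$ is odd, then $\mathbf1\cdot\mathbf1=1$ by (8), so $k\mathbf1$ is a direct summand of $M$. Its complement in $\mathcal H$ is isomorphic to $\mathcal H/k(z+t)$. This is $W\oplus K$ for odd $r$, and $D\oplus Y$ for even $r$.
- If $d=0$ and $r$ is even, then $\mathbf1$ and $\mathbf1'$ are the socle and head of $D$.
- If $d=1$ and $r$ is odd, then $\mathcal H=W\oplus Y\oplus k(z+t)\oplus kz$. The last two summands are the nodes $\mathbf1$ and $\mathbf1'$.
- If $d=2$ and $r$ is even, take $a=kz$ and $\mathbf1=k(z+t)$ as the socle nodes of $\mathcal H$. The factor $W$ lies over $kz$, so it is joined to $a$. The factor $Y$ lies over $kt$, and $t=z+(z+t)$, so it is joined to both $a$ and $\mathbf1$. Orthogonal complements give the upper half, with top nodes $a'=\mathcal H/z^\perp$ and $\mathbf1'$.

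The diagram of $M_\kappa$ is therefore the union of the chains in the table below. Each occurrence of $k$ is a separate node.

| $d$ | $r$ | Cases | Diagram |
|---|---|---|---|
| $0$ | odd | $O^+_{2n}$, or $O_{2n+1}$ with $\kappa=1$; $n$ odd | $\mathbf1$ isolated; $X<W<X'$; $X<Y<X'$ |
| $0$ | even | the same; $n$ even | $\mathbf1<W<\mathbf1'$; $X<W<X'$; $X<Y<X'$ |
| $1$ | odd | $O_{2n+1}$ with $\kappa=-1$; $n$ odd | $\mathbf1<X'$; $X<\mathbf1'$; $X<W<X'$; $X<Y<X'$ |
| $1$ | even | the same; $n$ even | $\mathbf1$ isolated; $X<k<W<k<X'$; $X<Y<X'$ |
| $2$ | odd | $O^-_{2n}$; $n$ even | $\mathbf1$ isolated; $X<W<X'$; $X<k<Y<k<X'$ |
| $2$ | even | $O^-_{2n}$; $n$ odd | $\mathbf1<Y<\mathbf1'$; $X<a<W<a'<X'$; $a<Y<a'$ |

The first five rows are exactly the diagrams of [HN].

**The correction.** In the last row, Table 2 of the arXiv version of [HN] has $X<Y<X'$ in place of $a<Y<a'$. That diagram would give a submodule $U\supset k\mathbf1\oplus X$ with $U/(k\mathbf1\oplus X)\cong Y$.

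No such submodule exists. By (a) and (d), $U/X$ would contain $t$ as well as $z+t$. It would then have two trivial composition factors rather than one.

The text of [HN] concludes in this case that $X^\perp/X=(k|Y|k)\oplus(k|W|k)$, in agreement with Theorem B. The discrepancy concerns only the position of $\mathbf1$, whose image lies diagonally across the socles of these two summands.

## References

[G] P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977), 54–101.

[HN] J. I. Hall and H. N. Nguyen, *On the permutation modules for orthogonal groups $O_m^\pm(3)$ acting on nonsingular points of their standard modules*, arXiv:1001.2346.

[K] S. Kriz, *Howe duality over finite fields I: The two stable ranges*, arXiv:2412.15346.

[L] M. W. Liebeck, *Permutation modules for rank 3 symplectic and orthogonal groups*, J. Algebra 92 (1985), 9–15.

[LS] V. Landazuri and G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.

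[LST] J. M. Lataille, P. Sin and P. H. Tiep, *The modulo 2 structure of rank 3 permutation modules for odd characteristic symplectic groups*, J. Algebra 268 (2003), 463–483.

[ST] P. Sin and P. H. Tiep, *Rank 3 permutation modules of the finite classical groups*, J. Algebra 291 (2005), 551–606.
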